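\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\BLreg}{\mathrm{BL}_{\mathrm{reg}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Localised multilinear restriction via cones]{Localised multilinear restriction via Fourier support in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localised multilinear restriction theorem of Beltran, Duncan and Hickman for nested families of submanifolds. The theorem is deduced from an inequality for non-negative functions with Fourier support near transverse cones, which follows by iterating the regularised Brascamp--Lieb inequality. No wave packets, Kakeya estimates or vector-valued extension theorems are used.
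\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $U \subseteq \R^d$ be an open neighbourhood of the origin and let $\Sigma \colon U \to \R^n$ be a smooth regular parametrisation of a submanifold $S$. An amplitude $a \in C_c^\infty(U)$ with $0 \leq a \leq 1$ determines the \emph{extension operator}
\[
E_S f(x) := \int_U e^{i x \cdot \Sigma(u)} f(u) a(u) \,\ud u, \qquad x \in \R^n.
\]
For small pieces $S_1, \dots, S_k$ of hypersurfaces with linearly independent normals, Bennett, Carbery and Tao \cite{BCT} proved that
\[
\int_{Q_R} \prod_{j=1}^k |E_{S_j} f_j|^{\frac{2}{k-1}} \lesssim_\varepsilon R^\varepsilon \prod_{j=1}^k \|f_j\|_2^{\frac{2}{k-1}}, \qquad Q_R := [-R,R]^n, \quad R \geq 1.
\]
Bejenaru \cite{Bej17, Bej22} showed that the constant improves when the $f_j$ are supported near suitably transverse submanifolds of the $S_j$. Recent applications of this gain can be found in \cite{BC, Temur}.

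Beltran, Duncan and Hickman \cite{BDH} extended Bejenaru's theorem to nested families of submanifolds of any dimension, under a Brascamp--Lieb hypothesis. The purpose of this note is to give a simpler proof of their result.

\subsection{Regularised Brascamp--Lieb inequalities}
A \emph{datum} $(\bL, \bp)$ consists of linear surjections $L_j \colon \R^n \to \R^{n_j}$ and exponents $p_j \in (0,1]$, for $1 \leq j \leq k$. Write $\BLreg(\bL,\bp)$ for the least $C \in [0,\infty]$ such that
\begin{equation}\label{eq: BL}
\int_{\R^n} \prod_{j=1}^k g_j(L_j x)^{p_j} \,\ud x \leq C \prod_{j=1}^k \Big( \int_{\R^{n_j}} g_j \Big)^{p_j}
\end{equation}
for all integrable $g_j \geq 0$ which are constant on each cube $v + [0,1)^{n_j}$, $v \in \Z^{n_j}$. We call the datum \emph{finite} if $\BLreg(\bL,\bp) < \infty$. By a theorem of Bennett, Carbery, Christ and Tao \cite[Theorem 2.5]{BCCT}, this happens if and only if
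\begin{equation}\label{eq: BCCT}
\dim V \leq \sum_{j=1}^k p_j \dim (L_j V) \qquad \text{for every subspace } V \subseteq \R^n.
\end{equation}
(The statement in \cite{BCCT} uses amalgam norms. To pass between the two forms, replace each function by its supremum on each unit cube.) This criterion is the only result we quote. It is used just once, to make the radius $\rho$ in Theorem~\ref{thm: main} independent of $\varepsilon$.

\subsection{Main result}
Fix $2 \leq k \leq n$. For $1 \leq j \leq k$, let $\Sigma_j \colon U_j \to \R^n$ parametrise $S_j$ as above, with $U_j \subseteq \R^{d_j}$, and let $a_j$ be the amplitude of $E_{S_j}$. Suppose we are given smooth embedded submanifolds
\[
U_j = M_{j,0} \supseteq M_{j,1} \supseteq \dots \supseteq M_{j,r_j} \ni 0,
\]
where $r_j \geq 0$. Their images under $\Sigma_j$ form a nested family of submanifolds of $S_j$. Put
\[
m(j,\ell) := \dim M_{j,\ell-1} - \dim M_{j,\ell}, \qquad n_j := \dim M_{j,r_j} \geq 1.
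\]
Let $\sigma_j$ be a regular parametrisation of $M_{j,r_j}$ with $\sigma_j(0) = 0$, and define
\[
L_j := D(\Sigma_j \circ \sigma_j)(0)^\top \colon \R^n \to \R^{n_j}.
\]

\begin{theorem}[Beltran--Duncan--Hickman {\cite[Theorem 1.6]{BDH}}]\label{thm: main}
Let $q_j \in (0,2]$ and $p_j := q_j/2$, and suppose $\BLreg(\bL,\bp) < \infty$. Then there is a radius $\rho > 0$ with the following property. If each $a_j$ is supported in $\{|u| \leq \rho\}$, then for every $\varepsilon > 0$,
\begin{equation}\label{eq: main}
\int_{Q_R} \prod_{j=1}^k |E_{S_j} f_j|^{q_j} \leq C_\varepsilon R^\varepsilon \prod_{j=1}^k \prod_{\ell=1}^{r_j} \mu_{j,\ell}^{m(j,\ell) q_j/2} \prod_{j=1}^k \|f_j\|_2^{q_j}
\end{equation}
whenever $R \geq 1$, $0 < \mu_{j,\ell} < 1$ and each $f_j \in L^2(U_j)$ vanishes outside
\[
\{ u \in U_j : \dist(u, M_{j,\ell}) < \mu_{j,\ell} \text{ for } 1 \leq \ell \leq r_j \}.
\]
The constant $C_\varepsilon$ does not depend on $R$, the $\mu_{j,\ell}$, the $a_j$ or the $f_j$.
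\end{theorem}

\begin{remark}
We comment on the formulation.\medskip

\noindent a) The statement in \cite{BDH} also assumes $\mu_{j,1} \leq \dots \leq \mu_{j,r_j}$, which we do not need. Moreover, our proof uses only that the maps and submanifolds are $C^1$.\medskip

\noindent b) We have made explicit two conventions which are tacit in \cite{BDH}: the small supports of the amplitudes lie near the origin, and submanifolds are embedded. Both are needed, because the hypothesis only involves tangent spaces at the origin.\footnote{For the second, let $S_1$, $S_2$ be the planes $\xi_3 = 0$, $\xi_1 = 0$ in $\R^3$, with $q_1 = q_2 = 2$, $r_1 = 1$ and $r_2 = 0$. Take an injectively immersed curve in $S_1$ which passes through $0$ along the $\xi_1$-axis and later approaches $0$ along the $\xi_2$-axis. Let $f_1$ be the indicator of a strip of width $\mu_{1,1} = 1/R$ about the returning branch, and let $f_2 = 1$. The left side of \eqref{eq: main} is then $\gtrsim R^{-1}$, while the right side is $\lesssim_\varepsilon R^{\varepsilon - 2}$.}
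\end{remark}

We derive Theorem~\ref{thm: main} from an inequality in which neither submanifolds nor the scales $\mu_{j,\ell}$ appear. Let $B_t$ be the closed ball of radius $t$ about the origin. For a subspace $V \subseteq \R^n$, define the truncated cone
\[
\Gamma_\delta(V) := \{ \xi \in B_1 : \dist(\xi, V) \leq \delta |\xi| \}.
\]

\begin{theorem}\label{thm: cone}
Let $(\bL,\bp)$ be any finite datum and put $V_j := \im L_j^\top = (\ker L_j)^\perp$. For every $\varepsilon > 0$ there are $\delta > 0$ and $C \geq 1$ such that
\[
\int_{\R^n} \prod_{j=1}^k F_j^{p_j} \leq C R^\varepsilon \prod_{j=1}^k \Big( R^{n_j - n} \int_{\R^n} F_j \Big)^{p_j}
\]
for all $R \geq 1$ and all non-negative Schwartz functions $F_j$ satisfying
\begin{equation}\label{eq: cone support}
\supp \widehat{F}_j \subseteq \Gamma_\delta(V_j) + B_{1/R}.
\end{equation}
\end{theorem}

\subsection{Proof sketch}
As in \cite[\S1.4]{BDH}, we slice $S_j$ into submanifolds of dimension $n_j$, indexed by a parameter $\eta$. The Cauchy--Schwarz inequality in $\eta$ produces the full gain in the $\mu_{j,\ell}$, and leaves a square function $\int |E_\eta g_\eta|^2 \,\ud\eta$ to be estimated. The difficulty is that the operator $E_\eta$ varies with $\eta$. For this reason the square function is used in \cite{BDH} only for those $\mu_{j,\ell}$ below $1/R$, where the slices can be frozen and the Marcinkiewicz--Zygmund theorem applies. Larger scales are handled there by an anisotropic wave packet decomposition and the Kakeya--Brascamp--Lieb inequality of Maldague \cite{Mal}.

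We estimate the square function directly, at all scales. The Fourier transform of $|E_\eta g_\eta|^2$ is supported on the chords of a slice, and these lie in a narrow cone about a fixed subspace. Non-negativity and Fourier support in this cone both survive integration in $\eta$. Thus Theorem~\ref{thm: cone} applies, and the variation of the slices is harmless.

To prove Theorem~\ref{thm: cone}, we use that averaging $F_j$ at scale $r$ discards all frequencies larger than $1/r$. What remains of the cone lies within $\delta/r$ of $V_j$, so the average is essentially constant along $\ker L_j$ over distances $r/\delta$. Hence \eqref{eq: BL} takes us from scale $r$ to scale $r/\delta$, at a cost independent of $\delta$.

Several ingredients come from earlier work. Iteration with a fixed ratio of scales is Guth's method for multilinear Kakeya \cite{Guth}. Bejenaru \cite{Bej17} adapted it directly to extension operators, using commutator estimates. Localising with a band-limited weight and averaging over its centre goes back at least to \cite[\S2]{BCT}. The conical support of the Fourier transform of $|E_S f|^2$ was noted by Bennett and Iliopoulou \cite{BI} in connection with a convolution identity, and low-frequency parts of square functions are familiar from the high--low method \cite{GMW}. Lemma~\ref{lem: open} is from \cite{BBFL, Mal}, and the compactness argument in \S\ref{subsec: deduction} follows \cite{Mal}. The contribution of this note is to run the iteration on the class of non-negative functions satisfying \eqref{eq: cone support}.

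\subsection{Notational conventions}
We write $X \lesssim Y$ for $X \leq CY$, where $C$ depends only on the datum or the submanifolds under discussion. Any further dependence is shown by a subscript. The space $\R^0$ is a point of unit mass. The Fourier transform is $\widehat{F}(\xi) := \int e^{-ix\cdot\xi} F(x)\,\ud x$. Throughout, $\phi$ is a fixed Schwartz function on $\R^n$ with
\[
\phi \geq 0, \qquad \phi \geq 1 \text{ on } Q_1, \qquad \supp \widehat{\phi} \subseteq B_{1/2}.
\]
For example, take $\phi = |\widehat{b}|^2$, where $b \geq 0$ is a bump function of integral $2$ supported in a small enough ball about the origin.

\section{Brascamp--Lieb preliminaries}

\subsection{Perturbing the datum}
We need to know that finiteness is an open condition. No uniform bound on the constants is required.

\begin{lemma}[\cite{BBFL, Mal}]\label{lem: open}
If $(\bL,\bp)$ is a finite datum, then so is $(\bL',\bp)$ for all $\bL'$ sufficiently close to $\bL$.
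\end{lemma}

\begin{proof}
Surjectivity is an open condition. So if the lemma fails, there are $\bL^{i} \to \bL$ and subspaces $V^i$ violating \eqref{eq: BCCT} for $\bL^i$. Passing to a subsequence, we may assume that the $V^i$ have a common dimension and have orthonormal bases converging to a basis of some subspace $V$. Rank is lower semicontinuous, so $\dim (L_j V) \leq \dim (L_j^i V^i)$ for all $j$ and all large $i$. Then $V$ violates \eqref{eq: BCCT} for $\bL$, a contradiction.
\end{proof}

\subsection{A band-limited variant}
The following form of \eqref{eq: BL} gives both the base case and the recursive step in the proof of Theorem~\ref{thm: cone}.

\begin{lemma}\label{lem: flat}
Let $(\bL,\bp)$ be a finite datum, $V_j := (\ker L_j)^\perp$ and $K \geq 1$. If $G_1, \dots, G_k$ are non-negative Schwartz functions with
\[
\supp \widehat{G}_j \subseteq \{ \xi \in B_2 : \dist(\xi, V_j) \leq 2/K \},
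\]
then
\[
\int_{\R^n} \prod_{j=1}^k G_j^{p_j} \lesssim \prod_{j=1}^k \Big( K^{n_j - n} \int_{\R^n} G_j \Big)^{p_j}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and write $x = (x', x'') \in V_j \times V_j^\perp$. Take a Schwartz function $\psi$ with $\widehat{\psi} = 1$ on $B_4$, and put $\psi_K(x) := K^{n_j - n} \psi(x', x''/K)$. Then $\widehat{\psi}_K(\xi) = \widehat{\psi}(\xi', K\xi'')$ equals $1$ on $\supp \widehat{G}_j$, so $G_j = G_j * \psi_K$. Since $|L_j x| \lesssim |x'|$,
\[
|\psi_K(x)| \lesssim K^{n_j - n} (1 + |L_j x|)^{-n_j - 1}.
\]
It follows that $G_j(x) \lesssim g_j(L_j x)$, where
\[
g_j(v) := K^{n_j - n} \int_{\R^n} G_j(y) \big(1 + |\lfloor v \rfloor - L_j y|\big)^{-n_j - 1} \,\ud y
\]
and $\lfloor v \rfloor \in \Z^{n_j}$ is the coordinatewise integer part of $v$. The function $g_j$ is constant on unit lattice cubes, and $\int g_j \lesssim K^{n_j - n} \int G_j$. Now apply \eqref{eq: BL}.
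\end{proof}

\section{Fourier extension preliminaries}

In this section we consider one nested family and drop the index $j$. Thus $U = M_0 \supseteq \dots \supseteq M_r \ni 0$ are submanifolds of $\R^d$ with successive codimensions $m_1, \dots, m_r$, and $\sigma$ parametrises $M_r$. We put $d' := \dim M_r$ and use the variables
\[
s \in \R^{d'}, \qquad \eta = (\eta_1, \dots, \eta_r) \in \R^{m_1} \times \dots \times \R^{m_r} = \R^{d - d'}.
\]

\subsection{Straightening the neighbourhoods}
A single change of variables places the support condition on $\eta$ alone.

\begin{lemma}\label{lem: coordinates}
There is a diffeomorphism $\Phi(s,\eta)$ between neighbourhoods of the origin in $\R^d$, with image in $U$, such that $\Phi(0) = 0$, $\partial_s \Phi(0) = D\sigma(0)$ and
\[
|\eta_\ell| \lesssim \dist(\Phi(s,\eta), M_\ell), \qquad 1 \leq \ell \leq r.
\]
\end{lemma}

\begin{proof}
Let $T_\ell$ be the tangent space to $M_\ell$ at $0$. Near $0$, the set $M_\ell$ is the zero set of a submersion, whose derivative at $0$ has kernel $T_\ell$ and hence has rank $m_\ell$ on $T_{\ell-1}$. Selecting $m_\ell$ of its components, we obtain an $\R^{m_\ell}$-valued map $h_\ell$ which vanishes on $M_\ell$ near $0$ and satisfies
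\[
T_{\ell-1} \cap \ker Dh_\ell(0) = T_\ell.
\]
The kernels of the $Dh_\ell(0)$ therefore intersect in $T_r = \im D\sigma(0)$. Let $\pi \colon \R^d \to \R^{d'}$ be a linear left inverse of $D\sigma(0)$. The derivative at $0$ of
\[
u \mapsto (\pi u, h_1(u), \dots, h_r(u))
\]
is then invertible and sends $D\sigma(0)s$ to $(s,0)$. Let $\Phi$ be a local inverse of this map, so that $\partial_s\Phi(0) = D\sigma(0)$.

Choose $t > 0$ so that each $h_\ell$ is Lipschitz on $B_{2t} \subseteq U$ and vanishes on $M_\ell \cap B_{2t}$. Shrink the domain of $\Phi$ so that its image lies in $B_t$. Since $0 \in M_\ell$, each $u = \Phi(s,\eta)$ satisfies
\[
|\eta_\ell| = |h_\ell(u)| \lesssim \dist(u, M_\ell \cap B_{2t}) = \dist(u, M_\ell). \qedhere
\]
\end{proof}

\subsection{The square function of the slices}
Let $\theta$ be a closed axis-parallel cube in $\R^{d'} \times \R^{d-d'}$, and let $\Psi \colon \theta \to \R^n$ be $C^1$. Suppose that, for some $\kappa > 0$,
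\begin{equation}\label{eq: chords}
\kappa |s - s'| \leq |\Psi(s,\eta) - \Psi(s',\eta)| \leq 1 \qquad \text{for all } (s,\eta), (s',\eta) \in \theta.
\end{equation}
Given $R \geq 1$ and $g \in L^2(\theta)$, extended by zero, define
\begin{equation}\label{eq: square}
F(x) := \phi(x/R) \int \Big| \int e^{i x \cdot \Psi(s,\eta)} g(s,\eta) \,\ud s \Big|^2 \ud \eta.
\end{equation}

\begin{lemma}\label{lem: square}
Suppose that $\|\partial_s \Psi - \Lambda\| \leq \kappa\delta$ on $\theta$, for some linear map $\Lambda \colon \R^{d'} \to \R^n$. Then $F$ is a non-negative Schwartz function with
\[
\supp \widehat{F} \subseteq \Gamma_\delta(\im \Lambda) + B_{1/R} \qquad \text{and} \qquad R^{d' - n} \int_{\R^n} F \lesssim_\kappa \|g\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $\omega := \Psi(s,\eta) - \Psi(s',\eta)$. Expanding the square in \eqref{eq: square} gives
\begin{equation}\label{eq: F hat}
\widehat{F}(\xi) = R^n \iiint \widehat{\phi}\big(R(\xi - \omega)\big)\, g(s,\eta) \overline{g(s',\eta)} \,\ud s \,\ud s' \,\ud\eta.
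\end{equation}
By the mean value inequality and \eqref{eq: chords}, we have $|\omega| \leq 1$ and
\[
\dist(\omega, \im \Lambda) \leq |\omega - \Lambda(s - s')| \leq \kappa\delta |s - s'| \leq \delta |\omega|.
\]
Hence $\omega \in \Gamma_\delta(\im \Lambda)$. So $\widehat{F}$ is smooth and has the stated compact support, and in particular $F$ is Schwartz.

When $\xi = 0$, the integrand in \eqref{eq: F hat} vanishes unless $\kappa|s - s'| \leq 1/R$. Therefore
\[
\int_{\R^n} F \lesssim R^n \iiint_{\kappa|s - s'| \leq 1/R} \big( |g(s,\eta)|^2 + |g(s',\eta)|^2 \big) \,\ud s \,\ud s' \,\ud\eta \lesssim_\kappa R^{n - d'} \|g\|_2^2. \qedhere
\]
\end{proof}

\section{The recursive scheme}

\subsection{Reduction to cones}\label{subsec: deduction}
We first show that Theorem~\ref{thm: cone} implies Theorem~\ref{thm: main}.

\begin{proof}[Proof (of Theorem~\ref{thm: main})]
Let $\Phi_j$ be the map given by Lemma~\ref{lem: coordinates} for the $j$th family. Put $\Psi_j := \Sigma_j \circ \Phi_j$, so that $\partial_s \Psi_j(0)^\top = L_j$.\medskip

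\noindent\textit{Choice of $\rho$.} Take closed axis-parallel cubes $\Theta_j$ centred at $0$ in the domains of the $\Phi_j$, and put $\Theta := \Theta_1 \times \dots \times \Theta_k$. If the cubes are small enough, then:
\begin{itemize}
\item each $\Psi_j$ satisfies \eqref{eq: chords} on $\Theta_j$ for some $\kappa > 0$, since $\partial_s\Psi_j(0)$ is injective;
\item for every $w = (w_j)_{j=1}^k \in \Theta$, the maps $\bL(w) := (\partial_s \Psi_j(w_j)^\top)_{j=1}^k$ form a finite datum with exponents $\bp$, by Lemma~\ref{lem: open}.
\end{itemize}
Choose $\rho > 0$ with $B_\rho \subseteq \Phi_j(\Theta_j)$ for all $j$. Changing variables,
\begin{equation}\label{eq: slices}
E_{S_j} f_j(x) = \iint e^{i x \cdot \Psi_j(s,\eta)} g_j(s,\eta) \,\ud s \,\ud\eta, \qquad g_j := \big((a_j f_j) \circ \Phi_j\big) |\det D\Phi_j|.
\end{equation}
Here $g_j$ is supported in $\Theta_j$ and $\|g_j\|_2 \lesssim \|f_j\|_2$. By Lemma~\ref{lem: coordinates}, $g_j$ vanishes unless $\eta$ lies in a box $P_j$ of volume
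\[
|P_j| \lesssim \prod_{\ell=1}^{r_j} \mu_{j,\ell}^{m(j,\ell)}.
\]

\noindent\textit{Subdivision.} Fix $\varepsilon > 0$. For $w \in \Theta$, let $\delta(w)$ be given by Theorem~\ref{thm: cone} for the datum $(\bL(w),\bp)$. The sets
\[
O_w := \{ v \in \Theta : \|\partial_s\Psi_j(v_j) - \partial_s\Psi_j(w_j)\| < \kappa\delta(w) \text{ for } 1 \leq j \leq k \}
\]
form an open cover of the compact space $\Theta$. By the Lebesgue number lemma, we may divide each $\Theta_j$ into finitely many cubes $\theta_j$ so that every product $\theta_1 \times \dots \times \theta_k$ lies in some $O_w$. Fix one such $w$ for each product. These finitely many choices depend only on $\varepsilon$ and the geometry.

Split each $g_j$ in \eqref{eq: slices} accordingly, and use $|\sum_{i=1}^N b_i|^q \leq N^q \sum_{i=1}^N |b_i|^q$. At the cost of a factor $O_\varepsilon(1)$, we may then assume that each $g_j$ is supported in a single cube $\theta_j$, where $\theta_1 \times \dots \times \theta_k \subseteq O_w$.\medskip

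\noindent\textit{Conclusion.} Define $F_j$ by \eqref{eq: square}, using $\Psi_j$ and $g_j$. The Cauchy--Schwarz inequality in $\eta$ gives $|E_{S_j} f_j|^2 \leq |P_j| F_j$ on $Q_R$. By Lemma~\ref{lem: square} with $\Lambda = \partial_s\Psi_j(w_j)$ and $\delta = \delta(w)$, the $F_j$ satisfy the hypotheses of Theorem~\ref{thm: cone} for $(\bL(w),\bp)$, and $R^{n_j - n} \int F_j \lesssim \|f_j\|_2^2$. Hence
\[
\int_{Q_R} \prod_{j=1}^k |E_{S_j} f_j|^{q_j} \leq \prod_{j=1}^k |P_j|^{p_j} \int_{\R^n} \prod_{j=1}^k F_j^{p_j} \lesssim_\varepsilon R^\varepsilon \prod_{j=1}^k \big( |P_j| \, \|f_j\|_2^2 \big)^{p_j}.
\]
Together with the bound for $|P_j|$, this is \eqref{eq: main}.
\end{proof}

\subsection{Recursive step}
It remains to prove the inequality for cones. The implicit constants below depend only on $(\bL,\bp)$. In particular, they do not depend on $\delta$.

\begin{proof}[Proof (of Theorem~\ref{thm: cone})]
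Let $0 < \delta \leq 1/2$. For $R \geq 1$, let $A(R) \in [0,\infty]$ be the least constant such that
\[
\int_{\R^n} \prod_{j=1}^k F_j^{p_j} \leq A(R) \prod_{j=1}^k \Big( R^{n_j - n} \int_{\R^n} F_j \Big)^{p_j}
\]
for all non-negative Schwartz functions satisfying \eqref{eq: cone support}. We claim that there is a constant $C \geq 1$, independent of $\delta$, with
\begin{equation}\label{eq: recursion}
A(R) \leq C \quad \text{for } 1 \leq R < \delta^{-1}, \qquad A(R) \leq C A(\delta R) \quad \text{for } R \geq \delta^{-1}.
\end{equation}
Granting this, choose $\delta$ so small that $C \leq \delta^{-\varepsilon}$. If $\delta^{-m} \leq R < \delta^{-m-1}$ for an integer $m \geq 0$, then $A(R) \leq C^{m+1} \leq C R^\varepsilon$, which proves the theorem.

If $R < \delta^{-1}$, then every $\xi \in \supp \widehat{F}_j$ satisfies $|\xi| \leq 2$ and $\dist(\xi,V_j) \leq \delta + 1/R \leq 2/R$. So the first bound in \eqref{eq: recursion} is Lemma~\ref{lem: flat} with $K = R$.

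Now let $R \geq \delta^{-1}$ and $r := \delta R$. For $z \in \R^n$, define
\[
F_{j,z}(x) := F_j(x) \phi(x/r - z), \qquad G_j(z) := r^{n_j - n} \int_{\R^n} F_{j,z}(x) \,\ud x.
\]
Since $1/R + 1/(2r) \leq 1/r$, the function $F_{j,z}$ satisfies \eqref{eq: cone support} with $r$ in place of $R$. Also, for each $x$, we have $F_{j,z}(x) \geq F_j(x)$ for all $z$ in the cube $x/r + Q_1$. Therefore
\begin{equation}\label{eq: localise}
\int_{\R^n} \prod_{j=1}^k F_j^{p_j} \leq \int_{\R^n} \int_{\R^n} \prod_{j=1}^k F_{j,z}(x)^{p_j} \,\ud x \,\ud z \leq A(r) \int_{\R^n} \prod_{j=1}^k G_j(z)^{p_j} \,\ud z.
\end{equation}
Each $G_j$ is a non-negative Schwartz function with
\[
\widehat{G}_j(\zeta) = r^{n_j - n} \widehat{F}_j(\zeta/r) \widehat{\phi}(-\zeta).
\]
If $\zeta \in \supp \widehat{G}_j$, then $|\zeta| \leq 1/2$, and $\zeta$ lies within $r/R = \delta$ of some $\xi \in r\Gamma_\delta(V_j)$. It follows that $|\xi| \leq 1$, and so
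\[
\dist(\zeta, V_j) \leq \delta + \delta|\xi| \leq 2\delta.
\]
Thus Lemma~\ref{lem: flat} applies with $K = \delta^{-1}$. Since $\int G_j = \|\phi\|_1 r^{n_j - n} \int F_j$ and $Kr = R$, it gives
\[
\int_{\R^n} \prod_{j=1}^k G_j^{p_j} \lesssim \prod_{j=1}^k \Big( R^{n_j - n} \int_{\R^n} F_j \Big)^{p_j}.
\]
Inserting this in \eqref{eq: localise} proves the second bound in \eqref{eq: recursion}.
\end{proof}

\end{document}
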